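\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}

\begin{center}
{\bf\large Type III KMS States on Every Unital Kirchberg Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
Let $A$ be any unital Kirchberg algebra; the UCT is not assumed. For every $\lambda\in(0,1)$ we construct a circle action on $A$ with a simple monotracial fixed point algebra and a unique KMS state, of type ${\rm III}_\lambda$. More generally, the von Neumann algebras generated by unique KMS states of flows on $A$ are exactly the injective factors of type ${\rm II}_\infty$ or ${\rm III}$ with separable predual. For $0<\lambda\leq1$ the state can be prescribed as well: every faithful normal state on the injective ${\rm III}_\lambda$ factor is the unique KMS state of its modular flow on a weakly dense copy of $A$. No other factor has this property. We also remove the UCT from the description of the possible bundles of KMS states on a Kirchberg algebra.

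{\bf Keywords:} KMS state, Kirchberg algebra, injective factor, $KK$-theory.

AMS Classification codes: 46L55, 46L35, 46L36, 46L80.

\section{Introduction}

In this paper we determine which factors arise from unique KMS states on a given Kirchberg algebra (a separable, nuclear, simple, purely infinite $C^*$-algebra). Our starting point is the work of Carey, Phillips, Putnam and Rennie \cite{CPPR}. For each $\lambda\in(0,1)$ they built a unital Kirchberg algebra $\mathcal Q^\lambda$ with a circle action. Its fixed point algebra is simple with a unique trace, and its unique KMS state generates a type ${\rm III}_\lambda$ factor. The $K$-theory of these algebras was studied further by Li \cite{Li}. In this family the algebra is dictated by $\lambda$. Only countably many stable isomorphism classes occur, and $O_\infty$ is not among them.

We show that the algebra and the factor can be chosen independently. For {\bf every} unital Kirchberg algebra $A$:

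1) for every $\lambda\in(0,1)$, $A$ has a circle action with all the properties just listed (Theorem \ref{gauge});

2) a von Neumann algebra $M$ is generated by the unique KMS state of some flow on $A$ if and only if it is an injective factor of type ${\rm II}_\infty$ or ${\rm III}$ with separable predual, and Connes' invariant $T(M)$ decides whether a circle action will do (Theorem \ref{factors});

3) every faithful normal state on $M$ arises in this way if and only if $M$ is the injective factor of type ${\rm III}_\lambda$ for some $0<\lambda\leq1$ (Theorem \ref{states});

4) every proper simplex bundle with empty fibre over $0$ is the bundle of KMS states of a circle action on $A$ whose extremal KMS states are all of type ${\rm III}$ (Theorem \ref{bundles}).

Item 3) is an analogue for KMS states of the Jewett--Krieger theorem on uniquely ergodic models. It covers, for instance, the states with trivial centralizer of \cite{MV}. For types ${\rm II}_\infty$ and ${\rm III}_0$ we show that some states occur and others do not, but we do not determine exactly which.

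The closest earlier results are those of Elliott, Sato and Thomsen \cite[Theorem 5.1]{EST} and Neagu \cite[Theorem A]{N}. They realise every bundle as in 4) on Kirchberg algebras satisfying the UCT, with $K_1$ torsion free in \cite{EST}. In particular they give circle actions with a unique KMS state on those algebras. Their theorems prescribe neither the factor nor the state, and their method identifies the algebra by its $K$-groups. Factor types for particular flows on Cuntz and Cuntz--Pimsner algebras are computed in, for example, \cite{I,T1}.

In Section 2 we change the $KK$-class of an algebra without changing its KMS states, by blowing up one pure state into the double suspension of $A$. This is a noncommutative version of the doubling of an orbit in \cite{CPPR}; compare also \cite{DPS}. Quasidiagonality is used to reach arbitrary $KK$-classes, much as in \cite{Da}. In Section 3 we construct the flows to be blown up, using the dimension group method of \cite{BEH} and a variant of the Markov models of Dooley and Hamachi \cite{DH}. In Section 4 we prescribe the state. The main step there, Proposition \ref{perturb}, is modelled on Ko\v cergin's theorem that integrable functions are cohomologous to continuous ones \cite{Ko}.

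\section{Blowing up a pure state}

\subsection{Notation and standard facts}
A {\bf flow} $\s$ is a point-norm continuous action of $\R$, and circle actions are regarded as $2\pi$-periodic flows. A state $\psi$ is ${\rm KMS}_\beta$ if $\psi(x\s_{i\beta}(y))=\psi(yx)$ for analytic $x,y$. We say that $\s$ has a {\bf unique KMS state} if there is exactly one such pair $(\beta,\psi)$ with $\beta\in\R$. We write $\cM(\psi)$ for the von Neumann algebra generated by the GNS representation. For $\beta\neq0$, $\psi$ extends to a faithful normal state on $\cM(\psi)$ whose modular group $\s^\psi_t$ extends $\s_{-\beta t}$. We use three facts.

(K1) Let $X$ be simple and unital, and let $q\in M_N(X)$ be a nonzero invariant projection. Restricting and normalising $\Tr\otimes\psi$ gives a bijection between the ${\rm KMS}_\beta$ states of $X$ and of $qM_N(X)q$ \cite[Section 3]{LN}. The new state generates $qM_N(\cM(\psi))q$.

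(K2) Perturbing a flow by a self-adjoint element of the algebra induces a bijection of ${\rm KMS}_\beta$ states for each $\beta$ \cite[Corollary 5.4.5]{BR}.

(K3) If $X_1$ has only one ${\rm KMS}_\beta$ state $\psi_1$, then the ${\rm KMS}_\beta$ states $\psi$ of a product flow on $X_1\otimes X_2$ are the states $\psi_1\otimes\psi_2$ with $\psi_2$ a ${\rm KMS}_\beta$ state. Indeed, $\psi(\,\cdot\otimes y)$ satisfies the KMS condition for every $y\geq0$.

We use the classification of injective factors with separable predual \cite{C2,H,Kr}. Those of type ${\rm II}_1$ and ${\rm III}_\lambda$, $0<\lambda\leq1$, are denoted by $R$ and $R_\lambda$. All those not of type ${\rm I}$ absorb $R$ tensorially. For positive functionals we write $\chi\approx_\ve\psi$ when $e^{-\ve}\psi\leq\chi\leq e^\ve\psi$.

\subsection{The algebra $W$}

\begin{defn}
A flow on a unital $C^*$-algebra is {\bf pointed} if there are a state $\omega$ and a decreasing sequence of nonzero invariant projections $e_n$ such that $\|e_nbe_n-\omega(b)e_n\|\to0$ for all $b$. A {\bf seed} is a unital, separable, simple, nuclear, $KK$-contractible $C^*$-algebra with a pointed flow.
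\end{defn}

Tensor products of pointed flows are pointed. In this section we fix a seed $(B_1,\s)$, with projections $e_n'$, and a unital Kirchberg algebra $A$.

Let $U=M_{2^\infty}$ carry the trivial flow and put $B=B_1\otimes U$. As $[1]=0$ in $K_0(B)$, $B$ is not stably finite, so it is purely infinite \cite[Theorem 4.1.10]{RS}. Its flow is pointed by a state $\omega$ and the projections $e_n=e_n'\otimes e_{11}^{\otimes n}$. Put $e_0=1$ and $f_n=e_{n-1}-e_n$. Each $f_nB^\s f_n$ contains a copy of a nonzero corner of $U$, hence nonzero matrix algebras of every size. The projection $p=\inf e_n\in B^{**}$ satisfies $\omega(p)=1$ and $pbp=\omega(b)p$, so it is minimal. Let $z\in B^{**}$ be its central support, and put
$$H=\overline{\textstyle\bigcup_n(1-e_n)B(1-e_n)},\qquad D=H+\C1.$$

Let $J=C_0((0,1)\times\R)\otimes A$, which is $KK$-equivalent to $A$. It lies in the cone $\hat J=C_0((0,1]\times\R)\otimes A$. Cones are quasidiagonal \cite{V}, so there are completely positive contractions $\rho_n:\hat J\to M_{k_n}$ that are asymptotically multiplicative and asymptotically isometric. Embed $M_{k_n}$ in $f_nB^\s f_n$, so that $\prod M_{k_n}\subset B^{**}$. Write $\rho(a)=(\rho_n(a))_n$ and define $C^*$-subalgebras of $B^{**}$ by
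$$P=\rho(J)+\textstyle\bigoplus M_{k_n},\qquad P^+=P+\C1,\qquad E=D+\rho(J).$$
Then $H$ is an ideal of $E$. The homomorphism $x\mapsto(f_nxf_n)_n$ from $E/H$ to $\prod B/\bigoplus B$ is injective on $J$, which is essential in its unitisation $J^+$. Hence $E/H\cong J^+$, and
\begin{equation}\label{ess}
\limsup_n\|f_nxf_n\|>0\quad\text{for } x\in P^+\setminus\textstyle\bigoplus M_{k_n}.
\end{equation}

Our algebra is the full amalgamated free product
$$W=B*_DE.$$
Let $j:E\to W$ be the canonical map, and let $\pi_0:W\to B^{**}$ be induced by the two inclusions. The existence of $\pi_0$ shows that $B$ and $E$ embed in $W$. We regard $B\subset W$ and $B^{**}\subset W^{**}$. Note that $x\in P\subset B^{**}$ and $j(x)$ are then in general {\bf different} elements of $W^{**}$. The flow preserves $D$ and fixes $P$ pointwise. So it extends to a flow $\s$ on $W$, which is $2\pi$-periodic if the original flow is.

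\begin{lemma}\label{bidual}
{\rm(1)} $z$ is central in $W^{**}$, and $(1-z)y=(1-z)\pi_0(y)$ for $y\in W$.\\
{\rm(2)} $x\mapsto j(x)p$ is a homomorphism of $P^+$ onto $pWp$ which kills $\bigoplus M_{k_n}$.\\
{\rm(3)} $W$ is nuclear.\\
{\rm(4)} If $\s$ is $2\pi$-periodic and $F=B^\s$, then $z\in F^{**}$ and $(1-z)W^\s\subset F^{**}$.
\end{lemma}

\begin{proof}
For $x=(x_n)\in P$, the element $j(x)$ commutes with $e_n$, and $j(x)(1-e_n)=x_1+\cdots+x_n$. So $j(x)$ commutes with $p$ and
$$j(x)=x+j(x)p.$$
Both summands commute with $z$, and $1-z$ kills the second. This gives (1).

The algebra $zB^{**}\cong\mathcal B(\mathcal H)$ is a unital type I subfactor of $zW^{**}$ with minimal projection $p$. Thus $zW^{**}\cong\mathcal B(\mathcal H)\bar\otimes\,pW^{**}p$. By the displayed formula, $zW$ lies in the minimal tensor product of $\mathcal B(\mathcal H)$ and $j(P^+)p$. Compressing by $p$ gives (2).

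It follows that $pW^{**}p$ is generated by a quotient of the nuclear algebra $J^+$, so $zW^{**}$ is injective. So is $(1-z)W^{**}=(1-z)B^{**}$, and (3) follows.

For (4), $z$ is the join of the supports of the elements $bpb^*=\lim be_nb^*\in F^{**}$, where $b\in B$ is homogeneous for the circle action. The algebra $W^\s$ is densely spanned by words of total degree zero in $j(P)$ and homogeneous elements of $B$. The image of such a word under $\pi_0$ is a strong limit of elements of $F$. Now apply (1).
\end{proof}

\begin{prop}\label{simple}
$W$ is a Kirchberg algebra. If $\s$ is $2\pi$-periodic and $B^\s$ is simple, then $W^\s$ is simple.
\end{prop}

\begin{proof}
We use excision, as in \cite{AAP}. Suppose that positive contractions $h_n$ in a unital $C^*$-algebra $X$ converge strongly to a projection $r\in X^{**}$, and that $\|(1-h_m)h_n\|\to0$ for each $m$. Then
\begin{equation}\label{exc}
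w=w^*\in X,\quad rwr=0\quad\Longrightarrow\quad\|h_nwh_n\|\to0.
\end{equation}
Otherwise, for suitable states $\theta_n$, the functionals $\theta_n(h_n\cdot h_n)$ have a cluster point $\theta$ with $\theta(w)\neq0$. But $\theta(1-h_m)=0$ for all $m$, so $\theta(w)=\theta(rwr)=0$.

Let $(X,Y)$ be $(W,B)$ or, in the periodic case, $(W^\s,B^\s)$.

{\bf Claim.} For $0\neq y\in X_+$ there are bounded sequences $c_n,b_n\in Y_+$ with $\|c_nyc_n-b_n\|\to0$ and $\inf\|b_n\|>0$.

Choose a pure state $\theta$ of $X$ with $\theta(y)>0$. By Lemma \ref{bidual}, $z$ is central in $X^{**}$, so $\theta(z)$ is $0$ or $1$.

If $\theta(z)=0$, the support $r$ of $\theta$ lies in $(1-z)X^{**}\subset Y^{**}$ and is a minimal projection there. Hence $1-r$ is the support of a hereditary subalgebra of $Y$ \cite[3.13.6]{Ped}. Let $1-h$ be a strictly positive contraction in that subalgebra, so that $h^n\downarrow r$. By (\ref{exc}) applied to $y-\theta(y)1$, we may take $c_n=h^n$ and $b_n=\theta(y)h^{2n}$.

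If $\theta(z)=1$, then $yz\neq0$. So $pb^*ybp\neq0$ for some $b\in B$, which we take homogeneous when $X=W^\s$. By Lemma \ref{bidual}(2), $pb^*ybp=j(x)p$ for a positive $x\in P^+\setminus\bigoplus M_{k_n}$. Put $a_n=f_nxf_n\in B^\s$. By (\ref{exc}) in $W$ with $h_n=e_n$, we have $\|f_nb^*ybf_n-a_n\|\to0$. Take $c_n=bf_nb^*$ and $b_n=ba_nb^*$, which lie in $Y$. Then
$$\|b_n\|=\|a_n^{1/2}b^*ba_n^{1/2}\|=\omega(b^*b)\|a_n\|+o(1),$$
and $\omega(b^*b)>0$ because $bp\neq0$. By (\ref{ess}), a subsequence proves the Claim.

If $Y$ is simple, the quotient map by a proper ideal of $X$ is isometric on $Y$. By the Claim the ideal is zero, so $X$ is simple. Finally take $X=W$. As $B$ is simple and purely infinite, there is a bounded sequence $d_n\in B$ with $d_n^*b_nd_n=1$. Then $d_n^*c_nyc_nd_n$ is invertible for large $n$, so $W$ is purely infinite.
\end{proof}

\subsection{The $KK$-class of $W$}

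\begin{prop}\label{KK}
There are integers $N\geq m\geq1$ and a projection $q\in M_N(P^+)$ such that $j(q)M_N(W)j(q)\cong A$. Moreover $q-1_m\in M_N(P)$, and each of its components in $M_N(M_{k_n})$ has trace zero.
\end{prop}

\begin{proof}
Put $E'=(H\oplus J)^+\supset D$ and $W'=B*_DE'$. The homomorphism $W'\to\mathcal B(\mathcal H)\otimes J^+$ given by $b\mapsto zb\otimes1$ and $a\mapsto p\otimes a$ shows that $J$ embeds in $W'$. In $W'$ we have $ae_n=a$ for $a\in J$, so $aba'=\omega(b)aa'$ for $a,a'\in J$ and $b\in B$. Thus $J$ is a full hereditary subalgebra of the ideal that it generates. That ideal is the kernel of the split surjection $W'\to B$. Since $B$ is $KK$-contractible, $J\to W'$ is a $KK$-equivalence.

We compare $W$ with $W'$ in $E$-theory \cite[Section 25]{Bl}. For $0\leq s\leq1$ let $\kappa_s$ be the endomorphism of $\hat J$ given by $(\kappa_sa)(x,y)=a(sx,y)$, so that $\kappa_0=0$ and $\kappa_1={\rm id}$. For a sequence $s=(s_n)$ in $[0,1]$ put $\rho^s(a)=(\rho_n(\kappa_{s_n}a))_n$. For $t\geq1$ let $s(t)_n$ be the point of $[0,1]$ nearest to $t+1-n$. Define $\mu_t:E\to E'$ and $\nu_t:E'\to E$ by
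$$\mu_t(d+\rho(a))=d+\rho^{s(t)}(a)+a,\qquad\nu_t(d+a)=d+\rho^{1-s(t)}(a),$$
for $d\in D$ and $a\in J$. By compactness, the maps $\rho_n\circ\kappa_s$ are asymptotically multiplicative uniformly in $s$. Also $\|he_n\|\to0$ for $h\in H$, and $s(t)_n=1$ for $n\leq t$. Therefore $\mu$ and $\nu$ are asymptotic morphisms, equal to the identity on $D$.

Let $r=r(t)\geq t+1$ be a continuous reparametrisation and put $u=s(r)-s(t)$. This sequence is supported in $(t,r+1)$, and
$$\nu_r\mu_t(d+\rho(a))=d+\rho^{1-u}(a),\qquad\mu_r\nu_t(d+a)=d+\rho^u(a)+a.$$
Replacing $u$ by $\vartheta u$, $0\leq\vartheta\leq1$, gives asymptotic homotopies from both composites to the identity. They are constant on $D$.

An asymptotic morphism into $X$ is a homomorphism into the quotient $C_b([1,\infty),X)/C_0([1,\infty),X)$. By the universal property of the free products, $\mu$, $\nu$ and the two homotopies therefore extend uniquely to $W$ and $W'$, as the identity on $B$. By uniqueness, extension respects the composites formed with any sufficiently fast $r$. So $W$ and $W'$ are $E$-equivalent. Since $W$ and $J$ are nuclear, we obtain a $KK$-equivalence from $W$ to $J$.

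On $P$, $\mu$ is the sum of the quotient map $P\to J$ and an orthogonal asymptotic morphism into $B$. As $K_0(B)=0$, the composite $K_0(P)\to K_0(W)\cong K_0(J)$ is induced by the quotient map.

Let $x\in K_0(J)$ correspond to $[1_A]$. The restriction of $\nu$ to $J$ is an asymptotic morphism into $P$ lifting the identity of $J$, and each of its components is eventually zero. So $\nu_*(x)\in K_0(P)$ lifts $x$ and vanishes in each $K_0(M_{k_n})$. Write $\nu_*(x)=[q]-[1_m]$ with $m\geq1$ and $q-1_m\in M_N(P)$. As $[1_W]=0$, the class $[j(q)]$ corresponds to $[1_A]$. Unital Kirchberg algebras related by a $KK$-equivalence preserving the class of the unit are isomorphic \cite[Theorem 8.4.1]{RS}. This form of the Kirchberg--Phillips theorem needs no UCT, and it completes the proof.
\end{proof}

\subsection{The KMS states of $W$}

\begin{thm}\label{transfer}
Let $(B_1,\s)$ be a seed and $A$ a unital Kirchberg algebra. There is a flow $\gamma$ on $A$ with the following properties.\\
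{\rm(1)} For each $\beta$ there is a bijection $\psi_1\mapsto\psi$ from the ${\rm KMS}_\beta$ states of $\s$ to those of $\gamma$, with $\cM(\psi)\cong\cM(\psi_1)\bar\otimes R$.\\
{\rm(2)} If $\s$ is $2\pi$-periodic, so is $\gamma$.\\
{\rm(3)} If in addition $\s$ has a KMS state and $B_1^\s$ is simple with a unique tracial state $\tau$, then $A^\gamma$ is simple with a unique tracial state. The range of that state on $K_0(A^\gamma)$ contains $\tau(K_0(B_1^\s))$.
\end{thm}

\begin{proof}
The projection $j(q)$ is invariant. We let $\gamma$ be the flow on $j(q)M_N(W)j(q)\cong A$, so (2) is clear. None of our algebras has a tracial state, so we may assume $\beta\neq0$.

By (K3), the ${\rm KMS}_\beta$ states of $B$ are the states $\varphi=\psi_1\otimes{\rm tr}$. Extend such a $\varphi$ and its GNS representation $\pi_\varphi$ normally to $B^{**}$. Then $\pi_\varphi\circ\pi_0$ maps $W$ equivariantly into $\cM(\varphi)$. So $\varphi\circ\pi_0$ is a ${\rm KMS}_\beta$ state of $W$ generating $\cM(\varphi)=\cM(\psi_1)\bar\otimes R$.

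Conversely, a ${\rm KMS}_\beta$ state $\chi$ of $W$ has $\chi(e_n)\leq2^{-n}$. As $\chi$ is faithful on $\cM(\chi)$, its GNS representation kills $p$, and hence $z$. By Lemma \ref{bidual}(1), $\chi=(\chi|_B)\circ\pi_0$.

Now apply (K1). Since $W$ is simple and purely infinite, $j(q)$ and $1_W$ are subequivalent to each other. They are therefore equivalent over $\cM(\varphi)$, and the corner is isomorphic to $\cM(\varphi)$. This proves (1).

In (3), $F=B_1^\s\otimes U$ is simple, so $W^\s$ is simple by Proposition \ref{simple}. The only tracial state of $F$ is the restriction of a KMS state $\varphi$, so every tracial state of $W^\s$ vanishes on $z\in F^{**}$. By Lemma \ref{bidual}(4) it is determined by its restriction to $F$. Hence $W^\s$, and its corner $A^\gamma=j(q)M_N(W^\s)j(q)$, have unique tracial states. Finally, $\varphi$ is tracial on each $M_{k_n}$, so $(\Tr\otimes\varphi)(q)=m$ by Proposition \ref{KK}. The range in question therefore contains $m^{-1}\tau(K_0(B_1^\s))\supset\tau(K_0(B_1^\s))$.
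\end{proof}

\section{The factors generated by KMS states}

\subsection{Seeds as corners of crossed products}\label{corners}
Let $G$ be a countable dimension group which is a $\Q$-vector space, and fix $0\neq g_0\in G_+$. Let $t$ be an order automorphism of $G$ such that $1-t$ is bijective and the only $t$-invariant order ideals are $0$ and $G$. By \cite{EHS} and the classification of AF algebras, $(G,t)$ is induced by an automorphism $\alpha_0$ of a stable AF algebra $F_0$. Put
$$F_1=F_0\otimes\textstyle\bigotimes_\Z M_2,\qquad\alpha=\alpha_0\otimes{\rm shift},\qquad B_1=e(F_1\rtimes_\alpha\Z)e,$$
where $e\in F_0\otimes1$ is a projection of class $g_0$. We still have $(K_0(F_1),\alpha_*)=(G,t)$. The dual action gives a $2\pi$-periodic flow on $B_1$ with fixed point algebra $eF_1e$.

The KMS states of such a corner are well known \cite{BEH,LN,T2}. The ${\rm KMS}_\beta$ states correspond to the positive homomorphisms $s:G\to\R$ with
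\begin{equation}\label{eigen}
s(g_0)=1,\qquad s\circ t=e^{-\beta}s.
\end{equation}
The state is the canonical expectation onto $F_1$ followed by the densely defined trace inducing $s$. It generates $e(N_s\rtimes\Z)e$, where $N_s$ is the von Neumann algebra generated by $F_1$ in the GNS representation of this trace.

\begin{lemma}
$B_1$ is a seed.
\end{lemma}

\begin{proof}
The crossed product is nuclear, satisfies the UCT, and has zero $K$-theory by the Pimsner--Voiculescu sequence. So it is $KK$-contractible.

Let $u$ be the implementing unitary. The sums $y=\sum_{|k|\leq n}y_ku^k$ with $y_k\in F_0\otimes\bigotimes_{|i|\leq n}M_2$ are dense. A proper ideal $I$ meets $F_1$ in a proper invariant ideal, hence in $0$. Choose a nonzero diagonal projection $v\in\bigotimes_{i>n}M_2$ orthogonal to its $k$-th shift for $0<|k|\leq n$. Then $vyv=y_0v$, so $\|y_0\|=\|y_0v\|\leq\|y+I\|$. The canonical expectation therefore kills $I$, and $I=0$.

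Choose decreasing projections $d_n$ which are minimal in an increasing sequence of finite dimensional subalgebras with dense union in $eF_0e$. Choose $w\in\{1,2\}^\Z$ not eventually periodic as $i\to+\infty$, and put $e_n'=d_n\otimes\bigotimes_{|i|\leq n}e_{w_iw_i}$. For a fixed $y$ as above and $k\neq0$, we have $e_n'y_ku^ke_n'=0$ for large $n$. On $eF_1e$ the compressions by $e_n'$ are asymptotically scalar. So the flow is pointed.
\end{proof}

\subsection{Circle actions of type ${\rm III}_\lambda$}

\begin{lemma}\label{rational}
Let $K\subset\R$ be closed and nonempty with $0\notin K$, and let $\Bbbk\subset\R$ be a countable field. There is a $2\pi$-periodic seed with no ${\rm KMS}_\beta$ state for $\beta\notin K$, and with exactly one for $\beta\in K$, which generates $R_{e^{-|\beta|}}$. If $K$ is a point, the fixed point algebra is simple with a unique tracial state, whose range on $K_0$ contains $\Bbbk$.
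\end{lemma}

\begin{proof}
Let $L=e^{-K}$ and let $G\subset\Bbbk(t)$ be the ring of rational functions with no pole in $L$. Declare $g>0$ if $g$ is strictly positive on $L$. Take $g_0=1$, and let the automorphism be multiplication by $t$. The element $1-t$ is invertible in $G$. The group $G$ is directed and unperforated. If $f_i<g_k$ for $i,k\in\{1,2\}$, put $\Sigma=g_1+g_2-f_1-f_2$ and $h=(g_1g_2-f_1f_2)/\Sigma\in G$. Then
$$h-f_i=(g_1-f_i)(g_2-f_i)/\Sigma>0,\qquad g_k-h=(g_k-f_1)(g_k-f_2)/\Sigma>0.$$
So $G$ is a dimension group. If $f>0$ and $g\in G$, then $|g/f|<n(t^n+t^{-n})$ on $L$ for large $n$. So there are no nontrivial invariant order ideals.

A positive homomorphism $s$ is $\Bbbk$-linear, by rational approximation of scalars. If it satisfies (\ref{eigen}) and $\mu=e^{-\beta}$, then $s(Qg)=Q(\mu)s(g)$ for polynomials $Q$. If $\mu\notin L$, some quadratic is positive on $L$ and negative at $\mu$, which is impossible. If $\mu\in L$, clearing denominators shows that the only solution is $s(g)=g(\mu)$.

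This solution is extremal. Indeed, let $0\leq s'\leq s$, and let $r$ and $\eta>0$ be rational. From $\pm2\eta(g-r)<(g-r)^2+2\eta^2$ we get
$$2\eta\,|s'(g)-rs'(1)|\leq(g(\mu)-r)^2+2\eta^2.$$
Letting $r\to g(\mu)$ and then $\eta\to0$ gives $s'=s'(1)s$. So $N_s$ is a semifinite factor whose trace is scaled by $\mu\neq1$ under $\alpha$. By \cite[Theorem 4.4.1]{C0}, the injective factor $N_s\rtimes\Z$ has type ${\rm III}_{e^{-|\beta|}}$.

If $L=\{\mu\}$, then $G$ is simple and evaluation at $\mu$ is its only state. This gives the last assertion.
\end{proof}

\begin{thm}\label{gauge}
Let $A$ be a unital Kirchberg algebra and $0<\lambda<1$. There is a circle action $\gamma$ on $A$ with a unique KMS state $\psi$. It occurs at $\beta=\log(\lambda^{-1})$, and $\cM(\psi)\cong R_\lambda$. The action has full spectral subspaces, and $A^\gamma$ is simple with a unique tracial state. The range of this trace on $K_0(A^\gamma)$ can be made to contain any given countable subfield of $\R$.
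\end{thm}

\begin{proof}
Apply Theorem \ref{transfer} to the seed of Lemma \ref{rational} with $K=\{\beta\}$. The spectrum of the modular operator contains $\lambda^\Z$, so each spectral subspace $A_k$ is nonzero. Then $\overline{A_k^*A_k}$ is a nonzero ideal of $A^\gamma$, hence all of it.
\end{proof}

These actions therefore lie in the setting of the modular index theory of \cite{CNNR}.

The {\bf KMS bundle} of a flow on a separable unital algebra is the space of pairs $(\psi,\beta)$ with $\psi$ a ${\rm KMS}_\beta$ state, together with its projection to $\R$. It is a {\bf proper simplex bundle} \cite{EST}. This means a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$, whose fibres are Choquet simplices and whose points are separated by the continuous fibrewise affine functions. For a Kirchberg algebra the fibre over $0$ is empty.

\begin{thm}\label{bundles}
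Let $A$ be a unital Kirchberg algebra and $(S,\pi)$ a proper simplex bundle with $0\notin\pi(S)$. There is a circle action on $A$ with KMS bundle isomorphic to $(S,\pi)$, for which every extremal ${\rm KMS}_\beta$ state generates $R_{e^{-|\beta|}}$.
\end{thm}

\begin{proof}
If $S$ is empty, use the trivial action. Otherwise, by \cite[Theorem 5.1]{EST}, $(S,\pi)$ is the KMS bundle of a circle action on $O_\infty$. Lemma \ref{rational} and Theorem \ref{transfer} give a circle action on $A$ with exactly one ${\rm KMS}_\beta$ state $\psi_\beta$ for each $\beta$ in the closed set $\pi(S)$. Take the product action on $A\otimes O_\infty\cong A$. By (K3), restriction to $O_\infty$ is a fibrewise affine bijection of KMS bundles. It is continuous and proper, hence a homeomorphism.

An extremal state $\psi_\beta\otimes\varphi$ generates the injective factor $R_\lambda\bar\otimes\cM(\varphi)$, where $\lambda=e^{-|\beta|}$. Its $S$-invariant contains $\lambda$ because it absorbs $R_\lambda$, and lies in $\lambda^\Z\cup\{0\}$ by periodicity. So it is $R_\lambda$.
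\end{proof}

\subsection{A seed whose unique KMS state is semifinite}

\begin{lemma}\label{semifinite}
For each $\beta\neq0$ there is a $2\pi$-periodic seed with a unique KMS state, which occurs at $\beta$ and generates a semifinite factor.
\end{lemma}

\begin{proof}
Let $m(n)=c/(1+n^2)$ for $n\in\Z$, with $c$ chosen so that $\sum m=1$. Consider the separable Banach space
$$V=\Big\{f:\Z\to\R\ \Big|\ \|f\|:=\sup_n\frac{|f(n)|}{m(n)}<\infty,\ \ \lim_{|n|\to\infty}\frac{f(n)}{m(n)}=\sum f\Big\}.$$
Declare $f>0$ if $f(n)>0$ for all $n$. Such an $f$ dominates a positive multiple of $m\in V$. So these elements are order units, and they form an open set.

Suppose $f_i<g_k$ for $i,k\in\{1,2\}$. Put $f=\max(f_1,f_2)$, $g=\min(g_1,g_2)$ and $h_0=(f+g)/2$. Then
$$\lim f/m\leq\sum f<\sum h_0<\sum g\leq\lim g/m.$$
Let $c_N=\sum_{|n|\leq N}h_0(n)/\sum_{|n|\leq N}m(n)$, so that $c_N\to\sum h_0$. The function equal to $h_0$ on $[-N,N]$ and to $c_Nm$ elsewhere lies in $V$. For large $N$ it is strictly between $f$ and $g$. Hence every countable dense $\Q$-subspace of $V$ is a simple dimension group.

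The shift $(Sf)(n)=f(n-1)$ is an order automorphism of $V$ with $\|S^k\|\leq2(1+k^2)$ for $k\in\Z$. Its spectrum thus lies in the unit circle, so $1-t$ is invertible for $t=e^{-\beta}S$. Let $G$ be a countable dense $\Q$-subspace containing $g_0=m$ and invariant under $t^{\pm1}$ and $(1-t)^{-1}$. Form the seed of Subsection \ref{corners}.

A positive homomorphism $s$ on $G$ extends to a positive functional on $V$. Via $f\mapsto f/m$ and the Hahn--Banach theorem, it extends to a positive measure on $\Z\cup\{\infty\}$. The point mass at $\infty$ gives $\sum f$, so
$$s(f)=\sum a_nf(n),\qquad a_n\geq0,\quad\sum a_nm(n)<\infty.$$
Testing against $\delta_n-\delta_{n+1}$ and $m$ shows that the $a_n$ are unique. In particular, the evaluations at integers are extremal and pairwise non-proportional.

If $s\circ t=e^{-\beta'}s$, then $a_{n+1}=e^{\beta-\beta'}a_n$. For $s(m)=1$, summability forces $\beta'=\beta$ and $a_n=1$. So the KMS state is unique. Its trace on $F_1$ is the sum of the extremal traces given by the evaluations. Hence $N_s=\bigoplus_{n\in\Z}N_n$ with $N_n$ semifinite factors, and $\alpha$ shifts the summands. Thus $N_s\rtimes\Z\cong N_0\bar\otimes\mathcal B(l^2(\Z))$ is a semifinite factor.
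\end{proof}

\subsection{Arbitrary injective factors}
Recall that $T(M)$ is the group of $t$ for which $\s_t^\varphi$ is inner. Apart from its last sentence, the next lemma is essentially a form of the theorem of Dooley and Hamachi \cite{DH}. We give a proof that also yields periodicity.

\begin{lemma}\label{markov}
Let $M$ be an injective type ${\rm III}$ factor with separable predual and let $\beta\neq0$. There is a pointed flow on a simple unital AF algebra $C$ with exactly one ${\rm KMS}_\beta$ state, and this state generates $M$. If $2\pi/\beta\in T(M)$, the flow can be taken $2\pi$-periodic.
\end{lemma}

\begin{proof}
$M$ is a Krieger factor \cite{C2,H,Kr}, and every ergodic nonsingular transformation of type III is orbit equivalent to an odometer (see \cite{DS}). So $M=L^\infty(X,\nu)\rtimes\Gamma$, where $\Gamma=\bigoplus_n\Z/d_n$ acts by translation on $X=\prod_n\Z/d_n$.

Put $\Lambda=e^{\beta\Z}$ if $T=2\pi/\beta\in T(M)$, and $\Lambda=(0,\infty)$ otherwise. We may assume that the Radon--Nikodym derivatives of $\Gamma$ take values in $\Lambda$. Indeed, a unitary implementing $\s^\nu_T$ lies in the maximal abelian algebra $L^\infty(X)$. It equals $h^{iT}$ for a bounded invertible $h>0$, and we replace $\nu$ by $h^{-1}\nu$.

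{\bf Step 1.} We make the derivatives cylinder functions, that is, functions of finitely many coordinates. Let $\Gamma_n=\bigoplus_{i\leq n}\Z/d_i$ and $\mu_0=\nu$. Suppose that $\mu_{n-1}\sim\nu$ is finite with $\Lambda$-valued derivatives, and that those of $\Gamma_{n-1}$ are cylinder functions. For $a\in\Z/d_n$, restrict $\mu_{n-1}$ to the cylinder $(0,\dots,0,a)$ to get a measure $\mu^a$ on $\prod_{i>n}\Z/d_i$. Approximate $r_a=d\mu^a/d\mu^0$ in $L^1(\mu^0)$ by a $\Lambda$-valued cylinder function $r_a'$, and put
$$d\mu_n(x)=(r'_{x_n}/r_{x_n})(x_{n+1},x_{n+2},\dots)\,d\mu_{n-1}(x).$$
On any cylinder of length $n$ ending in $a$, $\mu_{n-1}$ is a cylinder function times $r_a\mu^0$. So the derivatives of $\Gamma_n$ for $\mu_n$ are cylinder functions. Those of $\Gamma_{n-1}$ are unchanged, and all are $\Lambda$-valued. With close enough approximations, $\|\mu_n-\mu_{n-1}\|<2^{-n}$, and $|\log(d\mu_n/d\mu_{n-1})|<2^{-n}$ off a set of $\nu$-measure $2^{-n}$. By Borel--Cantelli, the $\mu_n$ converge to a finite measure equivalent to $\nu$. Its derivatives are $\Lambda$-valued cylinder functions.

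Let $\varphi$ be the corresponding state of $M$ and put $\s_t=\s^\varphi_{-t/\beta}$. This is $2\pi$-periodic when $\Lambda=e^{\beta\Z}$. The group $\Gamma_n$ and the functions of sufficiently many initial coordinates generate a finite dimensional $\s$-invariant algebra $C_n$. We take the $C_n$ increasing, with weakly dense union.

{\bf Step 2.} For a minimal central projection $c$ of $C_n$, put $\varphi_c=\varphi(c\,\cdot)/\varphi(c)$. The algebras $C_n'\cap M$ are invariant and decrease to $\C1$. So the $\varphi$-preserving expectations onto them converge to $\varphi(\cdot)1$, pointwise in $L^2(M,\varphi)$. The expectation of $x\in C_n$ lies in the centre of $C_n'\cap M$, which is the centre of $C_n$. It therefore equals $\sum_c\varphi_c(x)c$. Hence
$$\sum_c\varphi(c)\,|\varphi_c(x)-\varphi(x)|^2\to0\quad(n\to\infty)\qquad\text{for }x\in\textstyle\bigcup C_k.$$
After passing to a subsequence, we find central projections $z_k\in C_k$ with $z_1=1$ and $\varphi(z_k)>1-2^{-k}$, such that
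\begin{equation}\label{good}
\varphi_c\approx_{1/k}\varphi\ \text{ on }C_k\quad\text{for each minimal central }c\leq z_{k+1}\text{ of }C_{k+1}.
\end{equation}

The $z_k$ are invariant and commute. Put $q_k=z_1\cdots z_k$, $q=\lim q_k\neq0$ and $D_k=q_kC_kq_k$. The simple summands of $D_{k+1}$ are the algebras $cq_kC_{k+1}q_k$, with $c$ as in (\ref{good}). By (\ref{good}), the unital map $x\mapsto xz_{k+1}$ embeds $D_k$ in each of them. So $C=\varinjlim D_k$ is simple. The maps $x\mapsto xq$ identify $C$ with an invariant weakly dense subalgebra of $qMq\cong M$. The normalised restriction of $\varphi$ is then a ${\rm KMS}_\beta$ state generating $qMq$.

Any ${\rm KMS}_\beta$ state of $C$ restricts on $D_{k+1}$ to a convex combination of the states $\varphi_c/\varphi_c(q_k)$. By (\ref{good}), any two of them are related by $\approx_{4/k}$ on $D_k$ for every $k$, so they are equal. Finally, the flow is inner on each $D_k$, so we can choose decreasing invariant minimal projections in the $D_k$. These show that it is pointed.
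\end{proof}

\begin{thm}\label{factors}
Let $A$ be a unital Kirchberg algebra, $\beta\neq0$, and $M$ a von Neumann algebra. The following are equivalent.\\
{\rm(1)} Some flow on $A$ has a unique KMS state, which occurs at $\beta$ and generates $M$.\\
{\rm(2)} $M$ is an injective factor of type ${\rm II}_\infty$ or ${\rm III}$ with separable predual.\\
When these hold, the flow can be chosen $2\pi$-periodic if and only if $2\pi/\beta\in T(M)$.
\end{thm}

\begin{proof}
Assume (1), and call the state $\psi$. It is extremal, so $M$ is a factor \cite[Theorem 5.3.30]{BR}. Since $A$ is separable, nuclear and infinite, $M$ has separable predual and is injective and infinite. If $M$ were of type I, with $\psi=\Tr(h\,\cdot)$, then $\Tr(h^2\cdot)/\Tr(h^2)$ would be a ${\rm KMS}_{2\beta}$ state. This proves (2). If the flow is $2\pi$-periodic, then $\s^\psi_{2\pi/\beta}={\rm id}$, so $2\pi/\beta\in T(M)$.

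Assume (2). Let $B_1$ be the seed of Lemma \ref{semifinite} and $N$ the semifinite injective factor generated by its KMS state. As $B_1$ has no tracial state, $N$ is infinite. So $N\bar\otimes R$ is the injective ${\rm II}_\infty$ factor, and Theorem \ref{transfer} settles that case. If $M$ is of type III, take $C$ from Lemma \ref{markov}. Then $B_1\otimes C$ is a seed. Restriction to $B_1$ shows that it has KMS states only at $\beta$, and by (K3) it has exactly one. Theorem \ref{transfer} gives a flow on $A$ whose unique KMS state generates $N\bar\otimes M\bar\otimes R\cong M$. It is $2\pi$-periodic when $2\pi/\beta\in T(M)$.
\end{proof}

\section{Prescribing the state}

\begin{defn}
Let $\varphi$ be a faithful normal state on $M$. An {\bf $A$-model} for $\varphi$ is a weakly dense unital $C^*$-subalgebra of $M$, isomorphic to $A$, on which $\s^\varphi$ restricts to a flow having $\varphi$ as its unique KMS state.
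\end{defn}

\subsection{Perturbations of states on the factor $R_1$}
We write $v\varphi v^*=\varphi(v^*\cdot v)$ and $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. The Connes--St\o rmer theorem \cite{CS} says that on a ${\rm III}_1$ factor with separable predual, the unitary orbit of any normal state is norm dense in the normal states.

For a faithful normal positive functional $\psi$ and $h=h^*\in M$, let $\psi^h$ be Araki's perturbed functional \cite{Ar}. It is faithful, and its modular group is the perturbation of $\s^\psi$ by $h$. By \cite{Ar}:

(P1) $(\psi^h)^k=\psi^{h+k}$, and $\psi^{h+c}=e^c\psi^h$ for $c\in\R$.

(P2) If a bounded sequence $h_n$ converges strongly to $h$, then $\|\psi^{h_n}-\psi^h\|\to0$.

(P3) If $\chi\approx_\ve\psi$, then $\chi=\psi^h$ for some $h$ with $\|h\|\leq\ve$.

We also need an elementary fact about faithful normal positive functionals.

(P4) If $\chi_0\approx_\ve\psi_0$, then for every $\psi$ there is $\chi\approx_\ve\psi$ with
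$$\|\chi-\chi_0\|\leq e^\ve\big(\|\psi\|^{1/2}+\|\psi_0\|^{1/2}\big)\|\psi-\psi_0\|^{1/2}.$$
Indeed, let $\xi_0,\xi$ represent $\psi_0,\psi$ in the natural cone. Write $\chi_0=\langle\xi_0,\,\cdot\,b'\xi_0\rangle$ with $b'\in M'$ and $e^{-\ve}\leq b'\leq e^\ve$. Put $\chi=\langle\xi,\,\cdot\,b'\xi\rangle$ and use $\|\xi-\xi_0\|^2\leq\|\psi-\psi_0\|$.

\begin{lemma}\label{local}
For each $0<\ve<1$ there is $\delta>0$ with the following property. Let $\varphi,\psi$ be faithful normal states on $R_1$ with $\|\varphi-\psi\|<\delta$, and let $\eta>0$. Then there are a unitary $v$ and a functional $\chi\approx_{3\ve}\psi$ with
$$\|1-v\|_\varphi<3\ve,\qquad\|\chi-v\varphi v^*\|<\eta.$$
\end{lemma}

\begin{proof}
Below, $o(1)$ denotes a quantity tending to $0$ with $\delta$, at a rate depending only on $\ve$. We shall obtain $\|1-v\|_\varphi\leq2\ve+o(1)$.

Realise $R_1$ as the infinite tensor power of $M_4$ for a suitable faithful state. Every normal state is the norm limit of its compositions with the expectations onto the initial tensor factors. By (P4) we may therefore assume
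$$\varphi=\Tr(a\,\cdot)\otimes\omega,\qquad\psi=\Tr(b\,\cdot)\otimes\omega\qquad\text{on }M_n\otimes R_1,$$
where $\omega$ is the product state. Let $a=\sum a_ip_i$ and $b=\sum b_kq_k$ be the spectral decompositions, and put $m_{ik}=\Tr(p_iq_k)$. The Powers--St\o rmer inequality gives $\sum m_{ik}(a_i^{1/2}-b_k^{1/2})^2<\delta$.

We round both spectra to a random grid, in the spirit of the averaging trick of \cite{C2}. For $\vartheta\in[0,1)$ let $r(x)$ be the largest point of $e^{\ve(\vartheta+\Z)}$ not exceeding $x$. The set of $\vartheta$ with $r(a_i)\neq r(b_k)$ has measure
$$\min\big(1,\ve^{-1}|\log(a_i/b_k)|\big)\leq4\ve^{-1}\big|(a_i/b_k)^{1/2}-1\big|.$$
Let $x=\sum p_iq_k$, summed over the pairs with $r(a_i)=r(b_k)$. Then $\|x\|\leq1$ and $r(a)x=xr(b)$. By Cauchy--Schwarz, the mean over $\vartheta$ of
$$1-\psi(x)=\sum_{r(a_i)\neq r(b_k)}m_{ik}b_k$$
is at most $\kappa=4\delta^{1/2}/\ve$. Fix $\vartheta$ with $\psi(x)\geq1-\kappa$. Then $\psi(x^*x)$ and $\psi(xx^*)$ are at least $1-2\kappa$. If $x=w|x|$ is the polar decomposition, both $\|1-x\|_\psi^2$ and $\|w-x\|_\psi^2$ are at most $2\kappa$. So $r(a)w=wr(b)$, and
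$$\|1-w\|_\psi,\quad\psi(1-w^*w),\quad\varphi(1-ww^*)\quad\text{are all }o(1).$$

Put $\varphi'=\Tr(r(a)\,\cdot)\otimes\omega\approx_\ve\varphi$ and $\psi'=\Tr(r(b)\,\cdot)\otimes\omega\approx_\ve\psi$. The centralizer of $\omega$ contains the diffuse diagonal, hence a projection $g$ with $\omega(g)=1-\ve^2$. Put
$$w_1=w\otimes g,\qquad r_1=1-w_1^*w_1,\qquad r_2=1-w_1w_1^*.$$
Then $r_1$ centralizes $\psi'$, $r_2$ centralizes $\varphi'$, and $w_1\psi'w_1^*=\varphi'((1-r_2)\,\cdot)$. Both $\psi'(r_1)$ and $\varphi'(r_2)$ equal $\ve^2\psi'(w^*w)+o(1)$, and $\psi'(w^*w)\geq e^{-1}-o(1)$. So for small $\delta$ the ratio $c=\varphi'(r_2)/\psi'(r_1)$ lies in $[e^{-\ve},e^\ve]$. Put $\psi''=\psi'((1-r_1+cr_1)\,\cdot)\approx_{2\ve}\psi$.

The projections $r_1,r_2$ are nonzero, hence equivalent. By Connes--St\o rmer, there is a partial isometry $w_2$ from $r_1$ to $r_2$ with $c\,w_2\psi'w_2^*$ as close as we like to $\varphi'(r_2\,\cdot)$. For the unitary $v=(w_1+w_2)^*$, the functional $v\varphi'v^*$ is then as close as we like to $\psi''$. Since $v\varphi v^*\approx_\ve v\varphi'v^*$, (P4) gives $\chi\approx_\ve\psi''$ within $\eta$ of $v\varphi v^*$. Finally,
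$$\|1-v^*\|_\psi\leq\|1-w\|_\psi+\ve+\psi(r_1)^{1/2}\leq2\ve+o(1),$$
and $\|1-v\|_\varphi^2=2-2\,{\rm Re}\,\varphi(v)\leq\|1-v^*\|_\psi^2+2\delta$.
\end{proof}

\begin{prop}\label{perturb}
Let $X\subset R_1$ be a weakly dense unital $C^*$-subalgebra, and let $\varphi,\psi$ be faithful normal states on $R_1$. Then $V\varphi V^*=\psi^h$ for some unitary $V\in R_1$ and some $h=h^*\in X$.
\end{prop}

\begin{proof}
Take $\delta_n\to0$ as in Lemma \ref{local} for $3\ve=2^{-n}$. We construct self-adjoint $h_n\in X$ and unitaries $V_n$ such that $\psi^{h_n}$ is a state and $\|\psi^{h_n}-V_n\varphi V_n^*\|<\delta_n$. We start with $h_1=0$ and obtain $V_1$ from Connes--St\o rmer.

Given $h_n$ and $V_n$, apply Lemma \ref{local} to $V_n\varphi V_n^*$ and $\psi^{h_n}$ with a small $\eta$, and put $V_{n+1}=vV_n$. Then $\|V_{n+1}-V_n\|_\varphi<2^{-n}$. By (P1) and (P3), $\chi=\psi^{h_n+k}$ with $\|k\|\leq2^{-n}$. By Kaplansky's density theorem and (P2), there is a self-adjoint $k'\in X$ with $\|k'\|\leq2^{-n}$ and $\|\psi^{h_n+k'}-V_{n+1}\varphi V_{n+1}^*\|<2\eta$. Put $h_{n+1}=h_n+k'-\log\psi^{h_n+k'}(1)$. For small enough $\eta$ this continues the induction, with $\|h_{n+1}-h_n\|\leq2^{1-n}$.

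Thus $h_n\to h\in X$ in norm, and $V_n$ converges strongly to an isometry $V$. In the limit, $V\varphi V^*=\psi^h$. This functional is faithful and vanishes on $1-VV^*$, so $V$ is unitary.
\end{proof}

\subsection{Factors on which every state has a model}

\begin{thm}\label{states}
Let $A$ be a unital Kirchberg algebra, and let $M$ be a von Neumann algebra admitting a faithful normal state. Then every faithful normal state on $M$ has an $A$-model if and only if $M\cong R_\lambda$ for some $0<\lambda\leq1$.
\end{thm}

\begin{proof}
By Theorem \ref{factors} we need only consider injective factors of type ${\rm II}_\infty$ or ${\rm III}$ with separable predual.

{\bf Type ${\rm III}_1$.} Theorem \ref{factors} with $\beta=-1$ gives some state $\psi$ with an $A$-model $X$. Given $\varphi$, take $h\in X$ and $V$ from Proposition \ref{perturb}. By (K2), $X$ is an $A$-model for $\psi^h$. So $V^*XV$ is one for $\varphi$.

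{\bf Type ${\rm III}_\lambda$, $0<\lambda<1$.} Put $T=2\pi/|\log\lambda|$, and call a faithful normal state periodic if its modular automorphism at $T$ is trivial. Any two periodic states on $R_\lambda$ are conjugate under an automorphism. To recall why, their tensor products with $\Tr$ on $R_\lambda\bar\otimes\mathcal B(l^2)$ are unitarily equivalent up to a scalar \cite[Theorem 4.3.2]{C0}. An automorphism absorbs the scalar, since by \cite{C1,C2} the trace-scaling automorphism in the discrete decomposition belongs to a trace-scaling one-parameter group. Finally, projections of trace one in the centralizer, a ${\rm II}_\infty$ factor, are equivalent.

Given $\varphi$, we have $\s^\varphi_T=\Ad k^{iT}$ for a positive invertible $k$ in the centre of the centralizer of $\varphi$ \cite[Theorems 1.3.2 and 3.4.1]{C0}. After scaling $k$, $\varphi_0=\varphi(k^{-1}\cdot)$ is a periodic state, and its centralizer $N$ contains $k$. Let $p_1,p_2,\dots$ enumerate the spectral projections $1_{(-\infty,r]}(k)$, $r\in\Q$. Let $\Bbbk$ be the field generated by the numbers $\varphi_0(p_n)$.

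Take the action of Theorem \ref{gauge} for $\Bbbk$ and tensor it with the trivial action on the Jiang--Su algebra $\mathcal Z$. Since $A\otimes\mathcal Z\cong A$, (K3) and the first paragraph give an $A$-model $X$ for $\varphi_0$. Its fixed point algebra $F$ is weakly dense in the ${\rm II}_1$ factor $N$. Also $F$ is simple, nuclear and $\mathcal Z$-stable, and its unique trace $\varphi_0$ satisfies $\varphi_0(K_0(F))\supset\Bbbk$. By \cite{R}, $F$ has real rank zero, stable rank one and strict comparison.

Let $r\in F$ and $p\in rNr$ be projections with $\varphi_0(p)\in\Bbbk$ and $p\neq0,r$. By real rank zero, $p$ is approximated in trace norm $\|\cdot\|_2$ by projections $p'\in rFr$. The small number $\varphi_0(p)-\varphi_0(p')$ lies in $\varphi_0(K_0(F))$. By strict comparison we can add a projection to $p'$, or remove one, within $rFr$ so as to make the traces equal. Hence unitaries of $rNr$ arbitrarily close to $r$ in $\|\cdot\|_2$ conjugate $p$ into $F$.

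Put $V_0=1$, and suppose that a unitary $V_n\in N$ conjugates $p_1,\dots,p_n$ into $F$. Apply the last paragraph under each atom $r$ of the unital algebra generated by their images, with $p=rV_np_{n+1}V_n^*$. We obtain $V_{n+1}$ with $\|V_{n+1}-V_n\|_2<2^{-n}$ which gives the same images of $p_1,\dots,p_n$ and conjugates $p_{n+1}$ into $F$. The limit is a unitary $V\in N$ with $Vp_nV^*\in F$ for all $n$. Since $k\in C^*(p_1,p_2,\dots)$, the algebra $V^*XV$ is an $A$-model for $\varphi_0$ containing $k$. As $\s^\varphi_t=\Ad k^{it}\circ\s_t^{\varphi_0}$, it is an $A$-model for $\varphi$ by (K2).

In the two remaining cases we find a faithful normal state $\varphi$ and nonzero projections $e_n$ in its centralizer with the following property.

$(*)$ If $x$ has compact Arveson spectrum for $\s^\varphi$, then for large $n$, $x$ commutes with $e_n$ and $e_nx$ centralizes $\varphi$.

Such elements $x$ are norm dense in any $A$-model. So a weak$^*$ cluster point of the states $\varphi(e_n\,\cdot)/\varphi(e_n)$ would be a tracial state on $A$. Hence $\varphi$ has no $A$-model.

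{\bf Type ${\rm II}_\infty$.} Write $1=\sum_{n\geq1}e_n$ with $\tau(e_n)=1$, where $\tau$ is the trace. Let $\varphi$ be proportional to $\sum2^{-n^2}\tau(e_n\,\cdot)$. Then $e_mxe_n$ is an eigenoperator of frequency $\pm(n^2-m^2)\log2$, and $(*)$ follows.

{\bf Type ${\rm III}_0$.} By \cite[Theorem 5.3.1]{C0}, $M=N\rtimes_\theta\Z$. Here $N$ is semifinite with diffuse centre, $\theta$ is ergodic on the centre, and $\tau\circ\theta\leq c\tau$ for a trace $\tau$ and some $c<1$. Fix a faithful normal state $\nu$ on the centre. As $\theta$ is aperiodic there, we can choose nonzero central projections $y_n$ inductively so that, with $w_n=\bigvee_{0<|k|\leq n}\theta^k(y_n)$,
$$y_n\perp w_1,\dots,w_n,\qquad\nu(w_n)<2^{-n-1}\min\big(1,\nu(y_1),\dots,\nu(y_{n-1})\big).$$
Then $y=1-\bigvee w_n$ satisfies $yy_n\neq0$, and $y\,\theta^k(y_n)=0$ for $0<|k|\leq n$. Choose a projection $e\in N$ of finite trace with central support $y$. Put $e_n=ey_n\neq0$, and let $\varphi$ be the normalised restriction of the dual weight of $\tau$ to $eMe\cong M$.

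Let $u$ implement $\theta$. The Fourier term $x_ku^k$ of $x\in eMe$ has Arveson spectrum contained both in that of $x$ and in $\{s:|s|\geq|k\log c|\}$. If $x$ has compact spectrum, it is therefore a finite sum $\sum x_ku^k$, with $x_k=ex_k\theta^k(e)$. For large $n$ we get $e_nx=y_nx_0=xe_n$, and this element lies in $eNe$. So $(*)$ holds.
\end{proof}

\end{document}
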